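\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\pty}{par}

\title{Non-reconstructible hypergraphs of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kocay showed in 1987 that the Reconstruction Conjecture fails for uniform hypergraphs. For a fixed uniformity, the orders of the known counterexamples form a sparse set governed by powers of two. We determine all orders at which reconstruction fails when the uniformity is at least four: for $n\ge k\ge 4$, every $n$-vertex $k$-uniform hypergraph is reconstructible if and only if $n=k+1$. For $n\ge 3k$ there are counterexamples of maximum degree at most four, and for fixed $k$ the number of counterexamples is $2^{\Theta(n^k)}$. For $k=3$ we obtain a partial result: there are counterexamples of every order $n\ge 8$ whose binary expansion has at most three ones.
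\end{abstract}

\section{Introduction}\label{sec:intro}

Whether a finite structure is determined by its proper substructures is one of the oldest questions in combinatorics. Its best-known instance is the Reconstruction Conjecture of Kelly~\cite{Kelly} and Ulam~\cite{Ulam}, according to which a graph with at least three vertices can be recovered from its vertex-deleted subgraphs. The conjecture holds for trees~\cite{Kelly}, for almost all graphs (see~\cite{Bollobas}), and for graphs with at most $13$ vertices~\cite{McKay}. In the other direction, Ivanov~\cite{Ivanov} recently found non-isomorphic graphs that share an arbitrarily large fraction of their vertex-deleted subgraphs. We refer to Bondy~\cite{Bondy} for a survey.

For structures richer than graphs the statement is false, and it can depend delicately on the number of vertices. For instance, all tournaments on seven vertices are reconstructible, although some tournaments on six and on eight vertices are not; see~\cite{McKay}. Stockmeyer~\cite{Stockmeyer77,Stockmeyer81} constructed infinite families of non-reconstructible tournaments and digraphs, and all their orders have the form $2^a+2^b$. This paper concerns the corresponding question for $k$-uniform hypergraphs, or \emph{$k$-graphs}.

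\begin{definition}
For a vertex $v$ of a $k$-graph $H$, let $H-v$ be obtained by deleting $v$ and all edges containing it. The \emph{deck} of $H$ is the multiset of the isomorphism types of $H-v$ over all $v\in V(H)$. We call $H$ \emph{reconstructible} if every $k$-graph with the same deck is isomorphic to $H$.
\end{definition}

The hypergraph version of the conjecture was refuted by Kocay.

\begin{theorem}[Kocay~\cite{Kocay}]\label{thm:kocay}
For every $a\ge 3$, there is a non-reconstructible $3$-graph on $2^a+1$ vertices.
\end{theorem}

Kocay and Lui~\cite{KocayLui} extended this to orders of the form $2^a+2^b$. Adding the same $k-3$ new vertices to every edge turns these examples into non-reconstructible $k$-graphs. For a fixed $k$, this accounts for only $O(\log^2N)$ of the orders up to $N$, which leaves the following problem.

\begin{problem}\label{prob:orders}
Given $k\ge 3$, for which $n$ is every $n$-vertex $k$-graph reconstructible?
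\end{problem}

To our knowledge, it was not excluded for any $k$ that reconstruction holds at almost every order. Our main theorem solves Problem~\ref{prob:orders} for all $k\ge 4$. It shows that reconstruction holds only where it is trivial. Note that a $k$-graph with fewer than $k$ vertices has no edges.

\begin{theorem}\label{thm:main}
Let $n\ge k\ge 4$. Then every $n$-vertex $k$-graph is reconstructible if and only if $n=k+1$. Moreover, if $n\ge 3k$, then there is a non-reconstructible $n$-vertex $k$-graph of maximum degree at most four.
\end{theorem}

The examples are explicit and elementary. They are built from a cycle of vertex pairs carrying a twist, which can be moved around the cycle by isomorphisms. The idea of a movable twist is that of Cai, F\"urer and Immerman~\cite{CFI}. Parity constructions were also used for a different kind of deck by Couceiro, Lehtonen and Sch\"olzel~\cite{CLS}. The additional point here is that every vertex, including those that carry the twist, lies in all edges of some link of the cycle. Hence deleting any one vertex makes the twist invisible.

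For $k=4$ and even $n$ our examples are regular, whereas regular graphs are easily reconstructed. The construction is also flexible enough to show that counterexamples are abundant.

\begin{corollary}\label{cor:many}
Let $k\ge 4$ be fixed.
\begin{enumerate}[(1)]
\item Let $n\ge k+2$. Every $k$-graph on $\lfloor (n-k+4)/2\rfloor$ vertices is an induced sub-hypergraph of a non-reconstructible $n$-vertex $k$-graph.
\item Up to isomorphism, there are at least $2^{(2^{-k}-o(1))\binom nk}$ non-reconstructible $n$-vertex $k$-graphs.
\end{enumerate}
\end{corollary}

For $k=3$ we do not solve Problem~\ref{prob:orders} completely, but we go beyond sums of two powers of two.

\begin{theorem}\label{thm:three}
Let $n\ge 8$ be an integer whose binary expansion has at most three ones. Then there is a non-reconstructible $n$-vertex $3$-graph.
\end{theorem}

\paragraph{Organization.}
In \S\ref{sec:prelim}, we fix notation and give a sufficient condition for two hypergraphs to share a deck. In \S\ref{sec:bands}, we introduce twisted bands and tell them apart by linear algebra. Theorem~\ref{thm:main} and Corollary~\ref{cor:many} are deduced in \S\ref{sec:proof}. We treat $3$-graphs in \S\ref{sec:three} and close with two open problems in \S\ref{sec:concluding}.

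\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and terminology}

We write $[r]=\{1,\dots,r\}$. All hypergraphs are finite and have no repeated edges. The \emph{degree} of a vertex is the number of edges containing it, and the \emph{codegree} of two vertices is the number of edges containing both.

Let $I$ be a finite nonempty set. For $i\in I$, let $\one_i\in\F^I$ be the $i$-th unit vector. The \emph{parity} of $t\in\F^I$ is $\pty(t)=\sum_{i\in I}t_i\in\F$.

For a field $K$, the \emph{kernel of $H$ over $K$} is the vector space of all functions $x\colon V(H)\to K$ such that $\sum_{v\in e}x(v)=0$ for every edge $e$. Its dimension is an isomorphism invariant of $H$.

\subsection{Parity families}

\begin{definition}\label{def:parity}
A family $(H_t)_{t\in\F^I}$ of $k$-graphs on a common vertex set $V$ is a \emph{parity family} if the following hold.
\begin{enumerate}[label=(P\arabic*),ref=(P\arabic*)]
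\item\label{P1} For each $v\in V$, there is $i(v)\in I$ such that $H_t-v=H_{t+\one_{i(v)}}-v$ for all $t$.
\item\label{P2} If $\pty(t)=\pty(t')$, then $H_t\cong H_{t'}$.
\item\label{P3} If $H_t\cong H_{t'}$, then $\pty(t)=\pty(t')$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:parity}
No member of a parity family is reconstructible.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:parity}]
By~\ref{P2}, the $k$-graphs $H_t$ with $\pty(t)=b$ have a common deck $\mathcal D_b$. Thus the multiset of the isomorphism types of $H_t-v$, over all pairs $(t,v)$ with $\pty(t)=b$, consists of $2^{|I|-1}$ copies of $\mathcal D_b$. The map $(t,v)\mapsto(t+\one_{i(v)},v)$ is a bijection from the pairs of parity $0$ to the pairs of parity $1$. By~\ref{P1}, it does not change $H_t-v$. Hence $\mathcal D_0=\mathcal D_1$. By~\ref{P3}, members of different parities are not isomorphic.
\end{proof}

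\section{Twisted bands}\label{sec:bands}

Throughout this section, let $r\ge 3$ and let $P_i=\{p_i^0,p_i^1\}$, for $i\in[r]$, be disjoint pairs of vertices. Superscripts are read in $\F$, and subscripts of $P_i$ and $p_i^a$ are read modulo $r$. Let $\tau_i$ be the transposition of $p_i^0$ and $p_i^1$.

\begin{definition}\label{def:closed}
Let $k\ge 4$. Let $Z_1,\dots,Z_r$ be sets of size $k-4$ that are disjoint from all the pairs $P_i$ but may meet each other. Put $Z=Z_1\cup\dots\cup Z_r$ and $O_i=P_{i-1}\cup Z_i$. For $t\in\F^{[r]}$, the \emph{closed band} $B_t$ is the $k$-graph on $P_1\cup\dots\cup P_r\cup Z$ with edges
\begin{equation}\label{eq:link}
e_i^a=O_i\cup\{p_i^a,\,p_{i+1}^{a+t_i}\}\qquad(i\in[r],\ a\in\F).
\end{equation}
\end{definition}

Since $r\ge3$, the pairs $P_{i-1},P_i,P_{i+1}$ are distinct. So $e_i^a$ has $k$ vertices, and $P_{i-1}$ is the only pair contained in it. In particular, the $2r$ edges are distinct.

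\begin{example}
Let $k=4$ and $r=3$. The complements of the edges of $B_t$ form two disjoint triangles if $\pty(t)=0$, and a hexagon if $\pty(t)=1$. In both cases, each $B_t-v$ is the unique $4$-graph with five vertices and two edges.
\end{example}

\begin{lemma}\label{lem:closed}
The closed bands $(B_t)$ form a parity family.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:closed}]
The only edges that depend on $t_i$ are $e_i^0$ and $e_i^1$, and both contain $O_i$. Every vertex lies in some $O_i$, so~\ref{P1} holds.

The transposition $\tau_i$ fixes each set $O_j$. By~\eqref{eq:link}, it maps $B_t$ to $B_{t+\one_{i-1}+\one_i}$, with indices modulo $r$. The vectors $\one_{i-1}+\one_i$ span the space of vectors of parity $0$, which gives~\ref{P2}.

For~\ref{P3}, we compute the kernel over $\mathbb Q$. Given a function $x$ on the vertices, put
\[
s_i=x(p_i^0)+x(p_i^1)\qquad\text{and}\qquad d_i=x(p_i^0)-x(p_i^1).
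\]
Together with the values of $x$ on $Z$, these are coordinates on the space of all functions. Adding and subtracting the equations of $e_i^0$ and $e_i^1$, we see that $x$ is in the kernel if and only if, for all $i\in[r]$,
\begin{align}
2s_{i-1}+s_i+s_{i+1}+2\sum_{z\in Z_i}x(z)&=0,\label{eq:sum}\\
d_i+(-1)^{t_i}d_{i+1}&=0.\label{eq:diff}
\end{align}
The two systems have no variable in common, and~\eqref{eq:sum} does not depend on $t$. A solution of~\eqref{eq:diff} is determined by $d_1$, subject to the single condition $d_1=(-1)^{r+\pty(t)}d_1$. Hence the solution space of~\eqref{eq:diff} has dimension one for one parity of $t$ and dimension zero for the other. Therefore the dimension of the kernel determines $\pty(t)$.
\end{proof}

The last step is the familiar fact that the rank of the incidence matrix of a signed cycle detects its balance; see Zaslavsky~\cite{Zaslavsky}.

When $k=4$, the set $Z$ is empty and closed bands have even order. To reach odd orders, we cut the band open and attach its two ends to a new vertex.

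\begin{definition}\label{def:open}
Let $w$ be a new vertex and let $t\in\F^{\{0,1,\dots,r\}}$. The \emph{open band} $B'_t$ is the $4$-graph on $P_1\cup\dots\cup P_r\cup\{w\}$ with edges
\[
e_i^a=P_{i-1}\cup\{p_i^a,\,p_{i+1}^{a+t_i}\}\qquad(i\in[r-1],\ a\in\F),
\]
\[
e_0=P_{r-1}\cup\{w,\,p_1^{t_0}\},\qquad e_r=P_{r-1}\cup\{w,\,p_r^{t_r}\}.
\]
\end{definition}

Here $P_0=P_r$ as before, but $t_0$ and $t_r$ are different coordinates.

\begin{lemma}\label{lem:open}
The open bands $(B'_t)$ form a parity family.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:open}]
For $i\in[r-1]$, the edges that depend on $t_i$ contain $P_{i-1}$. The edge that depends on $t_0$ contains $P_{r-1}\cup\{w\}$. These sets cover all vertices, so~\ref{P1} holds. For each $i\in[r]$, the transposition $\tau_i$ maps $B'_t$ to $B'_{t+\one_{i-1}+\one_i}$, and~\ref{P2} follows.

For~\ref{P3}, we compute the kernel over $\F$. Write $x(p_i^a)=y_i+as_i$ with $y_i,s_i\in\F$, and let $s_0=s_r$. The equation of $e_i^a$ is
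\[
s_{i-1}+y_i+as_i+y_{i+1}+(a+t_i)s_{i+1}=0.
\]
These equations hold for all $i\in[r-1]$ and $a\in\F$ if and only if $s_1,\dots,s_r$ have a common value $s$ and
\[
y_{i+1}=y_i+(1+t_i)s\qquad(i\in[r-1]).
\]
The equations of $e_0$ and $e_r$ then read
\[
x(w)=s+y_1+t_0s\qquad\text{and}\qquad x(w)=s+y_r+t_rs.
\]
Thus an element of the kernel is determined by $(s,y_1)$, subject to the single condition $(r-1+\pty(t))s=0$. So the kernel has dimension two for one parity of $t$ and dimension one for the other.
\end{proof}

We record two properties that can be read off from Definitions~\ref{def:closed} and~\ref{def:open}.

\begin{lemma}\label{lem:degrees}
The following hold in every closed or open band.
\begin{enumerate}[(1)]
\item Every edge contains one of the pairs $P_i$, and each $P_i$ is contained in exactly two edges.
\item Every vertex outside $Z$ has degree at most four, and a vertex $z\in Z$ has degree $2|\{i:z\in Z_i\}|$.\qed
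\end{enumerate}
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n=k$, then the $k$-graph with one edge and the $k$-graph with no edge have the same deck. If $n=k+1$, then every edge misses exactly one vertex. Hence a $k$-graph $H$ is determined up to isomorphism by its number of edges, and this number is $\sum_v|E(H-v)|$. So $H$ is reconstructible.

Let $n\ge k+2$. By Lemmas~\ref{lem:parity}, \ref{lem:closed} and~\ref{lem:open}, it suffices to find a $k$-uniform band on $n$ vertices. If $k=4$, we take $r=\lfloor n/2\rfloor\ge 3$ and use a closed band for even $n$ and an open band for odd $n$. By Lemma~\ref{lem:degrees}, the maximum degree is at most four.

Now let $k\ge5$. Suppose that $r\ge3$ and that $q=n-2r$ satisfies
\begin{equation}\label{eq:range}
k-4\le q\le r(k-4).
\end{equation}
Let $Z_i$ consist of the residues modulo $q$ of the integers $(i-1)(k-4)+1,\dots,i(k-4)$. By~\eqref{eq:range}, each $Z_i$ has size $k-4$, and the sets $Z_1,\dots,Z_r$ cover all $q$ residues. This gives a closed band on $n$ vertices. The choice $r=\lfloor(n-k+4)/2\rfloor\ge3$ yields $q\in\{k-4,k-3\}$, which satisfies~\eqref{eq:range}. This proves the first assertion.

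Finally, let $k\ge 5$ and $n\ge3k$. The interval $[\frac n{k-2},\frac{2n}k]$ has length
\[
\frac{n(k-4)}{k(k-2)}\ge\frac{3(k-4)}{k-2}\ge1,
\]
so it contains an integer $r$, and $r>3$. For this choice, $\frac12r(k-4)\le q\le r(k-4)$. Hence~\eqref{eq:range} holds, and every residue lies in at most two of the sets $Z_i$. By Lemma~\ref{lem:degrees}, the maximum degree is at most four.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:many}]
Let $r=\lfloor(n-k+4)/2\rfloor$. The proof above provides a parity family $(H_t)$ of $k$-uniform bands on $n$ vertices with pairs $P_1,\dots,P_r$. Given a $k$-graph $Q$ on $[r]$, obtain $H_t^Q$ from $H_t$ by adding all the edges
\[
\{p_{i_1}^{a_1},\dots,p_{i_k}^{a_k}\}\qquad\text{with }\{i_1,\dots,i_k\}\in E(Q)\text{ and }a_1,\dots,a_k\in\F.
\]
The set of new edges does not depend on $t$ and is invariant under every $\tau_i$. So $(H_t^Q)$ satisfies~\ref{P1} and~\ref{P2}.

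No new edge contains a pair $P_i$. By Lemma~\ref{lem:degrees}, every old edge therefore contains two vertices of codegree two in $H_t^Q$. On the other hand, any two vertices of a new edge have codegree at least $2^{k-2}\ge4$. Thus an isomorphism from $H_t^Q$ to $H_{t'}^Q$ is also an isomorphism from $H_t$ to $H_{t'}$, which gives~\ref{P3}.

By Lemma~\ref{lem:parity}, $H_0^Q$ is not reconstructible. It induces a copy of $Q$ on $\{p_1^0,\dots,p_r^0\}$, which proves~(1). Different choices of $Q$ give different labeled $k$-graphs $H_0^Q$. So we obtain at least $2^{\binom rk}/n!$ isomorphism types, which proves~(2).
\end{proof}

\section{Proof of Theorem~\ref{thm:three}}\label{sec:three}

An edge of a band contains one pair and meets two others, which requires four vertices. For $3$-graphs we replace the cycle by three binary trees, and let the twist move by exchanging whole subtrees. A binary hierarchy also underlies the examples of Stockmeyer~\cite{Stockmeyer77} and Kocay~\cite{Kocay}.

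Let $n$ be as in Theorem~\ref{thm:three}. We can write
\[
n=2^{h_1}+2^{h_2}+2^{h_3}\qquad\text{with }h_1\ge h_2\ge h_3\ge0,\quad h_1\ge2,\quad h_2\ge1.
\]
Indeed, start from the binary expansion and split a largest term into halves until there are three terms.

Let $F$ be the forest formed by three complete binary trees $T_1,T_2,T_3$, where $T_j$ has height $h_j$ and root $\rho_j$. The nodes of $T_j$ are written $\rho_j\omega$, where $\omega$ is a binary string of length at most $h_j$, and the children of $u$ are $u0$ and $u1$. Let $V$ be the set of the $n$ leaves, and let $L(u)$ be the set of leaves below or equal to $u$. A node has \emph{height} $h$ if $|L(u)|=2^h$, and it is \emph{internal} if $h\ge1$. For $x\in L(u)$, define $\delta_u(x)\in\F$ by
\[
\delta_u(x)=\begin{cases}
a&\text{if $u$ is internal and }x\in L(ua),\\
0&\text{if $u$ is a leaf.}
\end{cases}
\]

Each internal node $u$ has a \emph{partner} $\bar u$. If $u$ is not a root, then $\bar u$ is its sibling. On the roots, the partner map is the cycle $\rho_1\mapsto\rho_2\mapsto\rho_3\mapsto\rho_1$ if $h_3\ge1$, and it exchanges $\rho_1$ and $\rho_2$ if $h_3=0$. Thus $u\mapsto\bar u$ is a permutation of the internal nodes which preserves depth, and $L(u)\cap L(\bar u)=\emptyset$.

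Let $I$ consist of the internal nodes and one more symbol $*$, which we regard as the parent of the three roots.

\begin{definition}\label{def:three}
For $t\in\F^I$, let $G_t$ be the $3$-graph on $V$ with the following edges.
\begin{enumerate}[label=(E\arabic*),ref=(E\arabic*)]
\item\label{E1} The triples $\{x_1,x_2,x_3\}$ with $x_j\in L(\rho_j)$ and
$\delta_{\rho_1}(x_1)+\delta_{\rho_2}(x_2)+\delta_{\rho_3}(x_3)=t_*$.
\item\label{E2} For each internal node $u$, the triples $\{x,y,w\}$ with $x\in L(u0)$, $y\in L(u1)$, $w\in L(\bar u)$ and
\[
\delta_{u0}(x)+\delta_{u1}(y)+\delta_{\bar u}(w)=t_u.
\]
\item\label{E3} For each node $u$ of height one, the triples $L(u)\cup\{w\}$ with $w\notin L(u)\cup L(\bar u)$.
\end{enumerate}
\end{definition}

If a triple does not meet all three trees, then there is a unique internal node $u$ such that the triple has one vertex in $L(u0)$, one in $L(u1)$ and one outside $L(u)$. Such a triple can become an edge only through~\ref{E2} or~\ref{E3} for this particular $u$. It follows that different coordinates of $t$ govern disjoint nonempty sets of triples. In particular, the map $t\mapsto G_t$ is injective.

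For an internal node $v$, the \emph{swap} $\sigma_v$ is the automorphism of $F$ that exchanges $v0\omega$ with $v1\omega$ for all $\omega$ and fixes all other nodes.

\begin{lemma}\label{lem:swap}
Let $u$ be an internal node and let $v=\bar u$. Then $\sigma_v$ maps $G_t$ to $G_{t'}$, where $t'$ is obtained from $t$ by adding $1$ at $u$ and at the parent of $v$, and by permuting the coordinates at the proper descendants of $v$. In particular, $\pty(t')=\pty(t)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:swap}]
The swap $\sigma=\sigma_v$ commutes with the partner map, so it preserves the set of edges~\ref{E3}. For every node $c$ and every $x\in L(c)$, we have $\delta_{\sigma c}(\sigma x)=\delta_c(x)$ if $c\ne v$, while $\delta_v(\sigma x)=\delta_v(x)+1$. The equation in~\ref{E2} is symmetric in the two children. Hence $\sigma$ carries the equation indexed by $i\in I$ to the equation indexed by $\sigma i$, where $\sigma*=*$, and the right-hand side changes exactly when $\delta_v$ occurs in it. This happens for $i=u$ and for the parent of $v$. These two indices are distinct, and $\sigma$ fixes both.
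\end{proof}

Next we show that $G_t$ remembers the forest. A \emph{non-neighbor} of a pair $\{x,y\}$ is a vertex $w\notin\{x,y\}$ such that $\{x,y,w\}$ is not an edge.

\begin{lemma}\label{lem:pairs}
A pair of vertices has exactly one non-neighbor in $G_t$ if and only if it equals $L(u)$ for a node $u$ such that $u$ and $\bar u$ have height one. In that case, the non-neighbor lies in $L(\bar u)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
If $u$ has height one, then by~\ref{E2} and~\ref{E3} the non-neighbors of $L(u)$ form exactly half of $L(\bar u)$. It remains to show that every other pair $\{x,y\}$ has at least two non-neighbors.

\begin{description}
\item[Case 1.] The vertices $x$ and $y$ lie in the same tree.

Their lowest common ancestor $u$ has height at least two. Half of the vertices of $L(\bar u)$ are non-neighbors, and so is every vertex outside $L(u)\cup L(\bar u)$. There is a vertex of the latter kind, because $L(u)\cup L(\bar u)$ meets at most two trees.

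\item[Case 2.] The vertices $x$ and $y$ lie in different trees.

If the third tree has height $h\ge1$, then it contains $2^{h-1}$ non-neighbors by~\ref{E1}. Suppose that the tree containing $x$ has height $h\ge2$, and let $w$ range over the half of its leaves that does not contain $x$. The triple $\{x,w,y\}$ can be an edge only through~\ref{E2} for the root of this tree, and the equation holds for at most half of these $w$. So this tree contains at least $2^{h-2}$ non-neighbors. The same applies to the tree containing $y$.

Consequently, every tree of height at least three contains two non-neighbors, and every tree of height two contains one. Since $n\ge8$, this settles all cases except $(h_1,h_2,h_3)=(2,1,1)$. In that case, either $T_1$ is the third tree and contains two non-neighbors, or $T_1$ and the third tree are different and each contains one.\qedhere
\end{description}
\end{proof}

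\begin{lemma}\label{lem:rigid}
Every isomorphism $\pi\colon G_t\to G_{t'}$ is induced by an automorphism of the rooted forest $F$ that commutes with the partner map.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
Call a tree \emph{large} if its height is at least two. We claim that for every internal node $u$ of a large tree, there is a node $u'$ with
\begin{equation}\label{eq:nodes}
\pi(L(u))=L(u')\qquad\text{and}\qquad\pi(L(\bar u))=L(\overline{u'}).
\end{equation}
We use induction on the height $h$ of $u$.

Let $h=1$. Then $\bar u$ is the sibling of $u$. By Lemma~\ref{lem:pairs}, we have $\pi(L(u))=L(u')$, where $u'$ and $\overline{u'}$ have height one. Likewise, $\pi(L(\bar u))$ is the leaf set of a node of height one. Both $\pi(L(\bar u))$ and $L(\overline{u'})$ contain the unique non-neighbor of $L(u')$, so they are equal.

Let $h\ge2$. By the induction hypothesis, $\pi$ maps $L(u0)$ and $L(u1)$ to the leaf sets of two nodes of height $h-1$ that are partners of each other. If these were roots, then $h_3=0$ and $h_1=h_2=h-1$, contradicting the existence of $u$. So they are siblings, and their parent $u'$ satisfies $\pi(L(u))=L(u')$. Since $\delta_{u0}$ takes both values, we have
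\[
L(\bar u)=\bigl\{w\notin L(u):\{x,y,w\}\in E(G_t)\text{ for some }x\in L(u0),\ y\in L(u1)\bigr\}.
\]
The same description holds for $u'$ in $G_{t'}$. This proves~\eqref{eq:nodes}.

By~\eqref{eq:nodes}, $\pi$ permutes the leaf sets of the nodes of height at least two. Hence it permutes the maximal ones, which are the leaf sets of the large trees. If there are exactly two large trees, then the leaf set of the remaining tree is mapped to itself. If $T_1$ is the only large tree, then $\pi$ fixes $L(\rho_1)$. It then fixes $L(\rho_2)$ by~\eqref{eq:nodes}, and therefore also $L(\rho_3)$. So in all cases $\pi$ is induced by an automorphism of $F$.

This automorphism preserves siblings, so only the partners of the roots remain to be checked. If $h_3=0$, then it fixes $\rho_3$ and commutes with the exchange of $\rho_1$ and $\rho_2$. If $h_3\ge1$, then by~\eqref{eq:nodes} it maps the arc $\rho_1\mapsto\rho_2$ to an arc of the directed triangle of roots. Hence it is a rotation of this triangle, possibly the trivial one.
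\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Lemma~\ref{lem:parity}, it suffices to show that $(G_t)$ is a parity family.

For $x\in V$, let $i(x)\in I$ be the parent of $x$. This is a node of height one, unless $h_3=0$ and $x=\rho_3$, in which case it is $*$. In both cases, every triple governed by $t_{i(x)}$ contains $x$. This gives~\ref{P1}.

For~\ref{P2}, suppose that $t_u=1$ for some node $u$, and choose such a node of maximum depth. Apply the swap at $\bar u$. By Lemma~\ref{lem:swap}, this clears $t_u$, changes one coordinate at a node of smaller depth or at $*$, and permutes some coordinates that are all zero. Repeating this step, we reach a vector that vanishes outside $*$ and has the same parity as $t$. So the isomorphism type of $G_t$ depends only on $\pty(t)$.

For~\ref{P3}, let $\pi\colon G_t\to G_{t'}$ be an isomorphism. The swaps generate the automorphism group of each rooted tree. By Lemma~\ref{lem:rigid}, $\pi$ is therefore a product of swaps and one map $\rho_j\omega\mapsto\rho_{\theta(j)}\omega$, where $\theta$ permutes trees of equal height and respects partners. The latter map preserves all the functions $\delta_u$, so it only permutes the coordinates of $t$. Together with Lemma~\ref{lem:swap}, this shows that $\pi$ maps $G_t$ to some $G_{t''}$ with $\pty(t'')=\pty(t)$. Since $t\mapsto G_t$ is injective, we have $t''=t'$.
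\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Theorem~\ref{thm:main} settles Problem~\ref{prob:orders} for every $k\ge4$, while for $k=3$ the set of orders that we reach is still sparse. The number of trees in \S\ref{sec:three} is limited to three because an edge of type~\ref{E1} has to meet all of them. We do not know whether this reflects a real obstruction. The smallest order $n\ge8$ not covered by Theorem~\ref{thm:three} is $15$.

\begin{problem}
Is there a non-reconstructible $n$-vertex $3$-graph for every sufficiently large $n$?
\end{problem}

Our constructions say nothing about the Reconstruction Conjecture for graphs. They rely on distinct edges having two vertices in common, which cannot happen in a graph. Recall that a hypergraph is \emph{linear} if any two edges share at most one vertex. The following question is a natural intermediate step.

\begin{problem}
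Is there $k\ge3$ for which infinitely many linear $k$-graphs are non-reconstructible?
\end{problem}

\end{document}
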